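\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\let\epsilon=\varepsilon

\title{A short proof of rapid mixing\\ for the antiferromagnetic Ising model on line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dyer, Heinrich, Jerrum and M\"uller that the partition function of the antiferromagnetic Ising model on line graphs has a fully polynomial randomised approximation scheme. Starting from a coupling of Chen and Gu, we bound the spectral gap of Glauber dynamics by induction on the number of spins. The only tools are the Cauchy--Schwarz inequality and the law of total variance. For $m$ spins and interaction energy $\beta$, the gap is at least $\eu^{-8\beta}m^{-3}$, whatever the vertex degrees and the external fields.
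\end{abstract}

\section{Introduction}

The Ising model places a two-valued spin at each vertex of a graph and lets neighbouring spins interact. We shall be concerned with the case in which that graph is a line graph. If $\Gamma=(V,E)$ is a simple graph, its \emph{line graph} $L(\Gamma)$ has vertex set~$E$, and two members of~$E$ are neighbours when they have a common endpoint. A \emph{configuration} on $L(\Gamma)$ is therefore a map $\sigma:E\to\{0,1\}$. We write $m=|E|$ for the number of spins, and $c(\sigma)$ for the number of unordered pairs of neighbours on which $\sigma$ takes different values. Given an interaction energy~$\beta$ and fields $\nu=(\nu_e)\in\reals^E$, the partition function is
\begin{equation}\label{eq:pf}
Z_{\beta,\nu}(L(\Gamma))=\sum_{\sigma:E\to\{0,1\}}w(\sigma),
\qquad\text{where}\qquad
w(\sigma)=\exp\Big(\beta\,c(\sigma)+\sum_{e\in E}\nu_e\sigma(e)\Big).
\end{equation}
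Normalising the weights $w(\sigma)$ gives the \emph{Gibbs distribution} $\calD_{L(\Gamma),\beta,\nu}$. A single real number~$\nu$ stands for the uniform field. We follow the sign convention of~\cite{DHJM}, under which the model is \emph{antiferromagnetic} when $\beta>0$.

A \emph{fully polynomial randomised approximation scheme} (FPRAS) takes an instance and $\epsilon\in(0,1)$, runs in time polynomial in the instance size and $1/\epsilon$, and with probability at least~$\frac34$ returns an estimate with relative error at most~$\epsilon$. The ferromagnetic model with uniform field has an FPRAS on all graphs, by work of Jerrum and Sinclair~\cite{JS93}. The antiferromagnetic model encodes the maximum cut problem, so some restriction on the graph is needed. Dyer, Heinrich, Jerrum and M\"uller~\cite{DHJM} discovered that line graphs are tractable at every temperature, although exact evaluation remains \#P-hard there. Our purpose is to give a simple proof of their two main theorems.

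\begin{theorem}\label{thm:FPRAS}
For every fixed $\beta>0$ and $\nu\in\reals$, the partition function $Z_{\beta,\nu}$ has an FPRAS on the class of all line graphs.
\end{theorem}

\begin{theorem}\label{thm:sampler}
For every fixed $\beta>0$ and $\nu\in\reals$, the distribution $\calD_{L(\Gamma),\beta,\nu}$ on any line graph can be sampled to within total variation distance~$\delta$, in time polynomial in $m$ and $\log\delta^{-1}$.
\end{theorem}

Both follow from a lower bound of $\eu^{-8\beta}m^{-3}$ on the spectral gap of Glauber dynamics, which holds for all line graphs and all fields.

The original proof runs a Markov chain on half-edges. It verifies that the vertex weights are ``windable'', using a criterion of Huang, Lu and Zhang~\cite{HLZ}, and then appeals to the canonical paths analysis of McQuillan~\cite{McQ} and~\cite{HLZ}. A further comparison argument handles Glauber dynamics. The resulting time bounds contain a constant that depends on the maximum degree of~$\Gamma$ (see \cite[Lemma~3]{DHJM}), and the estimate given for it is exponential in that degree. No such constant arises here.

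Several other proofs are known for graphs of bounded degree. Bencs, Csikv\'ari and Regts~\cite{BCR} obtained a deterministic algorithm from a zero-free region of the partition function. Chen, Liu and Vigoda~\cite{CLVstab} used zero-freeness to establish spectral independence, and hence mixing in $O(m\log m)$ steps. The simplest earlier route we know is that of Chen and Gu~\cite{CG}. They derive spectral independence from a recursive coupling, inspired by Chen and Zhang~\cite{CZ}, together with marginal bounds that depend on the degree, and then invoke the local-to-global theorem of~\cite{CLVopt}. Recently, Chen, Chen and Zhang~\cite{CCZ} proved degree-free spectral independence for log-concave holant problems. Their bound involves the support sizes and insertion odds of the vertex weights, which for the Ising model do grow with the degree.

We borrow three ideas. The shifts and the coupling of Section~\ref{sec:shifts} are those of Chen and Gu~\cite{CG}. The fact that this coupling barely changes the vertex degrees is observed and exploited in~\cite{CCZ}. The plan of transporting one conditional distribution to another, and adding up the costs by the law of total variance, comes from the work of Chen, Feng, Ju, Miao, Yin and Zhang~\cite{CFJ} on matchings. What we add is a second-moment bound (Lemma~\ref{lem:moment}) and a direct induction (Lemma~\ref{lem:transport}). Together they remove the need for canonical paths, spectral independence and any bound on the degree. Everything is proved below, except for the textbook estimate of mixing time in terms of spectral gap.

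\section{Overview of the approach}

We want to bound the variance of a function~$f$ by the sum of its single-spin variances. Reveal the spin of one edge $e=\{u,v\}$. Induction accounts for the variance that remains, so the task is to compare the means of~$f$ under the two conditional distributions.

In a line graph, the neighbours of~$e$ are the other edges at~$u$ and the other edges at~$v$. Changing the spin of~$e$ from 0 to~1 thus acts on the remaining spins as two \emph{shifts}, each of which lowers the fields at one vertex by~$2\beta$. It is enough to understand a single shift, say at~$v$.

To do so, we reveal a well-chosen edge at~$v$ in both the original and the shifted distribution. If the two spins agree, then what remains is again a shift at~$v$. If they disagree, then the disagreement cancels the shift at~$v$ and leaves a shift at the other end of the edge. In either case we have the same problem with one edge fewer. We use this recursion twice: in Section~\ref{sec:shifts} to show that a shift has bounded second moment, and in Section~\ref{sec:poincare} to show that it has little effect on the mean of~$f$.

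\section{The Ising model and shifts}\label{sec:shifts}

Throughout this section and the next, fix $\beta\geq0$ and put $K=\eu^{4\beta}\geq1$. A \emph{model} on~$\Gamma$ is a distribution $\pi=\calD_{L(\Gamma),\beta,\nu}$ with arbitrary fields $\nu\in\reals^E$. We write $\pi f$ for the mean of~$f$ under~$\pi$.

Let $d_v(\sigma)$ be the number of edges at the vertex~$v$ that have spin~1. The \emph{shift} of~$\pi$ at~$v$ is the model
\[
\pi^v(\sigma)\propto\pi(\sigma)\exp(-2\beta\,d_v(\sigma)).
\]
Two models are \emph{adjacent} if one is a shift of the other. Note that $\pi^v=\pi$ if $v$ is isolated.

When an edge $e=\{u,v\}$ has been singled out, we write a configuration as $(\tau,i)$, where $i$ is the spin of~$e$ and $\tau$ is a configuration of $\Gamma-e$. Let $\pi_i$ be the distribution of~$\tau$ given that $e$ has spin~$i$, and let $f_i(\tau)=f(\tau,i)$. Since $\Gamma$ is simple, exactly $d_u(\tau)+d_v(\tau)$ neighbours of~$e$ have spin~1. So, if $e$ has $\ell$ neighbours in all,
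\[
c(\tau,0)=c(\tau)+d_u(\tau)+d_v(\tau)
\qquad\text{and}\qquad
c(\tau,1)=c(\tau)+\ell-d_u(\tau)-d_v(\tau).
\]
The terms added to $c(\tau)$ are affine in~$\tau$, so $\pi_0$ and $\pi_1$ are models on $\Gamma-e$. Moreover, $\pi_1\propto\pi_0\exp(-2\beta(d_u+d_v))$. Shifting commutes with conditioning, so the notation $\pi_i^v$ is unambiguous, and we have a chain of models on $\Gamma-e$,
\begin{equation}\label{eq:chain}
\pi_0\ \xrightarrow{\ v\ }\ \pi_0^v\ \xrightarrow{\ u\ }\ \pi_1\ \xrightarrow{\ v\ }\ \pi_1^v,
\end{equation}
in which each arrow is a shift at the vertex shown. This is our only use of the structure of line graphs.

\begin{lemma}\label{lem:edge}
Let $\pi$ be a model and $v$ a vertex that is not isolated. There is an edge $e=\{u,v\}$ for which $p=\pi(\sigma(e)=1)$ and $p'=\pi^v(\sigma(e)=1)$ satisfy $p\geq p'$.
\end{lemma}

\begin{proof}
The density $h=\pi^v/\pi$ is a nonincreasing function of~$d_v$, since $\beta\geq0$. Hence $\pi^vd_v-\pi d_v=\Cov_\pi(d_v,h)\leq0$. The left side is the sum of $p'-p$ over the edges at~$v$.
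\end{proof}

For such an edge, the pair $(\pi,\pi^v)$ is a mixture of three cases:
\begin{equation}\label{eq:split}
\begin{array}{ccc}
\text{probability}&\quad\text{spins of $e$}\quad&\text{distributions on $\Gamma-e$}\\[1mm]
\hline\\[-3mm]
1-p&(0,0)&(\pi_0,\pi_0^v)\\[1mm]
p'&(1,1)&(\pi_1,\pi_1^v)\\[1mm]
p-p'&(1,0)&(\pi_1,\pi_0^v)
\end{array}
\end{equation}
Indeed, the first coordinates combine to give~$\pi$ and the second to give~$\pi^v$. By~\eqref{eq:chain}, the two models in each row are adjacent.

\begin{lemma}\label{lem:moment}
If $\pi$ and $\pi'$ are adjacent models, then $\sum_\sigma\pi'(\sigma)^2/\pi(\sigma)\leq K$.
\end{lemma}

\begin{proof}
Let $d(\sigma)\in\reals^V$ be the vector with entries $d_v(\sigma)$, and $\one_v$ the unit vector at~$v$. We claim that, for every model~$\pi$ and vertex~$v$, there is a coupling of $X\sim\pi$ and $Y\sim\pi^v$ that always satisfies
\begin{equation}\label{eq:degrees}
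\|d(X)-d(Y)-\one_v\|_1=1.
\end{equation}
We use induction on~$m$. If $v$ is isolated, take $X=Y$. Otherwise, choose a row of~\eqref{eq:split} with the stated probability, and give~$e$ the stated spins. It remains to couple the restrictions $X'$ and $Y'$ to $\Gamma-e$. In the first two rows, use the inductive coupling at~$v$. The edge~$e$ contributes nothing to $d(X)-d(Y)$, so \eqref{eq:degrees} holds. In the third row, $\pi_1$ is the shift of $\pi_0^v$ at~$u$, so use the inductive coupling at~$u$ for the pair $(Y',X')$. Now $e$ contributes $\one_u+\one_v$, and
\[
d(X)-d(Y)-\one_v=-\big(d(Y')-d(X')-\one_u\big)
\]
has norm~1. This proves the claim.

By~\eqref{eq:degrees} we have $d_v(X)\leq d_v(Y)+2$, so the density $h=\pi^v/\pi$ satisfies $h(Y)\leq Kh(X)$. Therefore
\[
\sum_\sigma\frac{\pi^v(\sigma)^2}{\pi(\sigma)}=\Ex\,h(Y)\leq K\,\Ex\,h(X)=K,
\qquad
\sum_\sigma\frac{\pi(\sigma)^2}{\pi^v(\sigma)}=\Ex\,\frac1{h(X)}\leq K\,\Ex\,\frac1{h(Y)}=K.
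\]
These are the two possible orders of an adjacent pair.
\end{proof}

\section{A Poincar\'e inequality}\label{sec:poincare}

For $f:\{0,1\}^E\to\reals$, let $\calE_\pi^e(f)$ be the expected conditional variance of~$f$, given all spins except that of~$e$. Explicitly,
\[
\calE_\pi^e(f)=\sum_\tau Q(\tau)\big(f_1(\tau)-f_0(\tau)\big)^2,
\qquad\text{where}\qquad
\frac1{Q(\tau)}=\frac1{\pi(\tau,0)}+\frac1{\pi(\tau,1)}.
\]
Put $\calE_\pi(f)=\sum_{e\in E}\calE_\pi^e(f)$. Our goal is the following inequality.

\begin{theorem}\label{thm:poincare}
Every model $\pi$ on a graph with $m$ edges satisfies $\Var_\pi f\leq K^2m^2\,\calE_\pi(f)$ for all~$f$.
\end{theorem}

Whenever an edge $e=\{u,v\}$ is singled out, we abbreviate
\[
p=\pi(\sigma(e)=1),\qquad A_i=\calE_{\pi_i}(f_i),\qquad A=(1-p)A_0+pA_1,\qquad B=\calE_\pi^e(f).
\]
The conditional variance at any other edge is taken with the spin of~$e$ fixed, so those edges contribute exactly $A$ to $\calE_\pi(f)$. Thus $\calE_\pi(f)=A+B$, and Cauchy--Schwarz gives
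\begin{equation}\label{eq:add}
\sqrt{(m-1)A}+\sqrt B\leq\sqrt{m\,\calE_\pi(f)}.
\end{equation}

We first bound the effect of flipping~$e$ when the other spins are drawn from $\pi_0^v$, which lies between $\pi_0$ and $\pi_1$ in the chain~\eqref{eq:chain}.

\begin{lemma}\label{lem:flip}
For any edge $e=\{u,v\}$, we have $\sqrt{p(1-p)}\,\big|\pi_0^v(f_1-f_0)\big|\leq\sqrt{KB}$.
\end{lemma}

\begin{proof}
The model $\pi_0^v$ is adjacent to both $\pi_0$ and $\pi_1$. By Cauchy--Schwarz and Lemma~\ref{lem:moment},
\[
\big|\pi_0^v(f_1-f_0)\big|^2
\leq B\sum_\tau\frac{\pi_0^v(\tau)^2}{Q(\tau)}
=B\sum_\tau\left(\frac{\pi_0^v(\tau)^2}{(1-p)\pi_0(\tau)}+\frac{\pi_0^v(\tau)^2}{p\,\pi_1(\tau)}\right)
\leq\frac{KB}{p(1-p)}.\qedhere
\]
\end{proof}

The next lemma is the main step. Its right side involves only one of the two models, and that may be either of them.

\begin{lemma}\label{lem:transport}
If $\pi$ and $\pi'$ are adjacent models on a graph with $m$ edges, then, for all~$f$,
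\[
|\pi f-\pi'f|\leq K\sqrt{m\,\calE_\pi(f)}.
\]
\end{lemma}

\begin{proof}
We use induction on~$m$. Exchanging the spin values 0 and~1 preserves~$c$ and replaces $d_v$ by $\deg(v)-d_v$. So it takes models to models and reverses the direction of a shift. Applied to $\pi$, $\pi'$ and~$f$ together, it changes neither side of the inequality. We may therefore assume that $\pi'=\pi^v$.

If $v$ is isolated, which covers the case $m=0$, there is nothing to prove. Otherwise, take $e$ from Lemma~\ref{lem:edge}. Averaging $f$ over the rows of~\eqref{eq:split}, and writing the third row as two terms, we get
\begin{align*}
\pi f-\pi^vf={}&(1-p)\big(\pi_0f_0-\pi_0^vf_0\big)+p'\big(\pi_1f_1-\pi_1^vf_1\big)+(p-p')\big(\pi_1f_1-\pi_0^vf_1\big)\\
&+(p-p')\,\pi_0^v(f_1-f_0).
\end{align*}
Each of the first three terms compares $\pi_0$ or $\pi_1$ with an adjacent model on $\Gamma-e$. By induction and concavity of the square root, their absolute values sum to at most
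\[
K\sqrt{m-1}\,\Big((1-p)\sqrt{A_0}+p'\sqrt{A_1}+(p-p')\sqrt{A_1}\Big)\leq K\sqrt{(m-1)A}.
\]
For the last term, let $h=\pi^v/\pi$. Lemma~\ref{lem:moment} gives $\Var_\pi h\leq K$, so
\[
p-p'=-\Cov_\pi(\sigma(e),h)\leq\sqrt{Kp(1-p)}.
\]
By Lemma~\ref{lem:flip}, the last term is at most $K\sqrt B$ in absolute value. Now apply~\eqref{eq:add}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Again we use induction on~$m$, the case $m=0$ being trivial. For any edge $e=\{u,v\}$,
\[
\pi_1f_1-\pi_0f_0=\big(\pi_1f_1-\pi_0^vf_1\big)+\big(\pi_0^vf_0-\pi_0f_0\big)+\pi_0^v(f_1-f_0).
\]
Apply Lemma~\ref{lem:transport} to the first two terms and Lemma~\ref{lem:flip} to the third. Since $\sqrt{p(1-p)}\,\big(\sqrt{A_0}+\sqrt{A_1}\big)\leq\sqrt A$ by Cauchy--Schwarz, we obtain
\[
\sqrt{p(1-p)}\;|\pi_1f_1-\pi_0f_0|\leq K\sqrt{(m-1)A}+\sqrt{KB}\leq K\sqrt{m\,\calE_\pi(f)},
\]
using $K\geq1$ and~\eqref{eq:add}. The law of total variance and the induction hypothesis now give
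\begin{align*}
\Var_\pi f&=(1-p)\Var_{\pi_0}f_0+p\Var_{\pi_1}f_1+p(1-p)(\pi_1f_1-\pi_0f_0)^2\\
&\leq K^2(m-1)^2A+K^2m\,\calE_\pi(f)\ \leq\ K^2m^2\,\calE_\pi(f).\qedhere
\end{align*}
\end{proof}

\section{Consequences for approximate computation}

\subsection{Proofs of the main results}

A step of \emph{Glauber dynamics} picks $e\in E$ uniformly at random and resamples its spin from~$\pi$, conditioned on all the other spins. This can be done on $L(\Gamma)$ without knowing~$\Gamma$.\footnote{As usual, we assume that the fixed real parameters can be approximated efficiently. In a run of $t$ steps, rounding the update probabilities to within $\delta/t$ adds at most $\delta$ to the total variation error.} We use the following standard fact \cite[\S12.2]{LP}. If a finite reversible Markov chain has nonnegative eigenvalues, spectral gap at least $\gamma>0$ and stationary distribution~$\pi$, then from any initial state it is within total variation distance~$\delta$ of~$\pi$ after $\gamma^{-1}\ln\big(1/(\delta\min_\sigma\pi(\sigma))\big)$ steps.

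\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
The transition operator~$P$ of Glauber dynamics is the average of $m$ conditional expectations, each an orthogonal projection in $L^2(\pi)$. So $P$ is reversible with nonnegative eigenvalues, and $\langle f,(I-P)f\rangle_\pi=\calE_\pi(f)/m$. By Theorem~\ref{thm:poincare}, its spectral gap is at least $\eu^{-8\beta}m^{-3}$. Since $0\leq c(\sigma)\leq m^2$, every configuration has probability at least $2^{-m}\exp(-\beta m^2-\sum_e|\nu_e|)$. It therefore suffices to run the dynamics for
\begin{equation}\label{eq:mixing}
\Big\lceil\eu^{8\beta}m^3\Big(m+\beta m^2+\sum_{e\in E}|\nu_e|+\ln\delta^{-1}\Big)\Big\rceil
\end{equation}
steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FPRAS}]
We use the usual annealing reduction, as in~\cite{JS93,DHJM}. Let $r=\lceil\beta m^2\rceil$, and let $Z_j$ and $\calD_j$ be the partition function and Gibbs distribution at interaction energy $j\beta/r$. Then $Z_0=\prod_{e}(1+\exp\nu_e)$, and $Z_r$ is the quantity sought. The ratio $Z_{j+1}/Z_j$ is the mean under~$\calD_j$ of $W(\sigma)=\exp(\beta c(\sigma)/r)$. As $1\leq W\leq\eu$, this mean is at least~1 and the variance is at most~1.

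For each $0\leq j<r$, average $W$ over $N=\lceil16r/\epsilon^2\rceil$ independent samples from~$\calD_j$. Return $Z_0$ times the product of the $r$ averages. With exact samples, the output has mean~$Z_r$, and its variance divided by $Z_r^2$ is at most $(1+1/N)^r-1\leq\epsilon^2/8$. By Chebyshev's inequality, the relative error exceeds~$\epsilon$ with probability at most~$\frac18$. Drawing the samples by Glauber dynamics, with $\delta=1/(8rN)$, adds at most~$\frac18$ to this probability. The bound~\eqref{eq:mixing} applies to every~$\calD_j$, so the total time is polynomial in $m$ and $1/\epsilon$.
\end{proof}

\subsection{Local fields and limitations}

The fields were never assumed to be uniform. Theorems \ref{thm:FPRAS} and~\ref{thm:sampler} thus hold for local fields of arbitrary signs, with $\beta$ and~$\nu$ as part of the input, in time that is also polynomial in $\eu^\beta$ and $\max_e|\nu_e|$.

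Exponential dependence on~$\beta$ cannot be avoided in Theorem~\ref{thm:poincare}. On the 4-cycle with zero field, the indicator~$f$ of one alternating configuration has $\Var_\pi f\geq\frac18\eu^{2\beta}\calE_\pi(f)$. On the other hand, we have made no attempt to optimise the power of~$m$, and for bounded degree the mixing bounds of~\cite{CLVstab,CG} are much better than~\eqref{eq:mixing}. Finally, rapid mixing at all temperatures does not extend even to quasi-line graphs, on which Jerrum~\cite{Jer26} has shown that Glauber dynamics can take exponential time.

\begin{thebibliography}{99}

\bibitem{BCR}
Ferenc Bencs, P\'eter Csikv\'ari, and Guus Regts.
\newblock Some applications of Wagner's weighted subgraph counting polynomial.
\newblock {\em Electron. J. Combin.}, 28(4):P4.14, 2021.

\bibitem{CCZ}
Xiaoyu Chen, Zejia Chen, and Xinyuan Zhang.
\newblock Degree-free spectral independence for log-concave Holant measures.
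\newblock arXiv:2609.18835, 2026.

\bibitem{CFJ}
Xiaoyu Chen, Weiming Feng, Zhe Ju, Tianshun Miao, Yitong Yin, and Xinyuan Zhang.
\newblock Faster mixing of the Jerrum--Sinclair chain.
\newblock arXiv:2504.02740, 2025.

\bibitem{CZ}
Xiaoyu Chen and Xinyuan Zhang.
\newblock A near-linear time sampler for the Ising model with external field.
\newblock In {\em Proc.\ SODA}, 2023.

\bibitem{CG}
Zongchen Chen and Yuzhou Gu.
\newblock Fast sampling of $b$-matchings and $b$-edge covers.
\newblock In {\em Proc.\ SODA}, 2024. arXiv:2304.14289.

\bibitem{CLVopt}
Zongchen Chen, Kuikui Liu, and Eric Vigoda.
\newblock Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion.
\newblock In {\em Proc.\ STOC}, 2021.

\bibitem{CLVstab}
Zongchen Chen, Kuikui Liu, and Eric Vigoda.
\newblock Spectral independence via stability and applications to Holant-type problems.
\newblock arXiv:2106.03366, 2021.

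\bibitem{DHJM}
Martin Dyer, Marc Heinrich, Mark Jerrum, and Haiko M\"uller.
\newblock Polynomial-time approximation algorithms for the antiferromagnetic Ising model on line graphs.
\newblock {\em Combin. Probab. Comput.}, 2021. doi:10.1017/S0963548321000080, arXiv:2005.07944.

\bibitem{HLZ}
Lingxiao Huang, Pinyan Lu, and Chihao Zhang.
\newblock Canonical paths for MCMC: from art to science.
\newblock In {\em Proc.\ SODA}, pages 514--527, 2016.

\bibitem{Jer26}
Mark Jerrum.
\newblock The antiferromagnetic Ising model beyond line graphs.
\newblock arXiv:2602.14915, 2026.

\bibitem{JS93}
Mark Jerrum and Alistair Sinclair.
\newblock Polynomial-time approximation algorithms for the Ising model.
\newblock {\em SIAM J. Comput.}, 22(5):1087--1116, 1993.

\bibitem{LP}
David A. Levin and Yuval Peres.
\newblock {\em Markov chains and mixing times}.
\newblock American Mathematical Society, second edition, 2017.

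\bibitem{McQ}
Colin McQuillan.
\newblock Approximating Holant problems by winding.
\newblock arXiv:1301.2880, 2013.

\end{thebibliography}

\end{document}
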